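\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\renewenvironment{proof}{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Drawing Tough Graphs as Spanners:\\ Tight Bounds and Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We ask how much the edge lengths must vary when an $n$-vertex graph is drawn with straight-line edges and small spanning ratio. Aichholzer et al.\ related this question to the toughness $\tau$ of the graph and left three problems open. We answer them as follows.

First, for small $\tau$ and $\epsilon$, the worst-case edge-length ratio needed for spanning ratio $1+\epsilon$ is $n^{\Theta(\log(1/\epsilon)/(\tau\log(1/\tau)))}$, and the constant in the exponent tends to $1/2$. This improves both the known upper bound and the known lower bound.

Second, an exponent of the same order is achieved by \emph{planar} drawings of all $2$-connected planar graphs and all connected outerplanar graphs. In particular, for every $\epsilon>0$, the $3$-connected planar graphs and the planar graphs with toughness above $1/2$ have planar straight-line drawings with spanning ratio below $1+\epsilon$ and polynomial edge-length ratio.

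Third, the threshold $1/2$ is exact: some planar graphs with toughness $1/2$ need exponential edge-length ratio in every planar straight-line drawing with constant spanning ratio.
\end{abstract}

\section{Introduction}

A straight-line drawing of a graph has \emph{spanning ratio} at most $s$ if any two vertices are joined by a path that is at most $s$ times longer than the segment between them. The literature on geometric spanners usually fixes the points and chooses the edges; see~\cite{bs}. Aichholzer, Borrazzo, Bose, Cardinal, Frati, Morin, and Vogtenhuber~\cite{src} fixed the graph and chose the points. They showed that any connected graph can be drawn with spanning ratio below $1+\epsilon$, and without crossings if the graph is planar.

The price is paid in the \emph{edge-length ratio}, the length of a longest edge divided by that of a shortest one. This measure has also been studied on its own for planar drawings~\cite{bf,ddl,lll,set}. In~\cite[Theorem~6]{src} it is proved that a graph with toughness $\tau$ has a drawing with spanning ratio at most $1+\epsilon$ and edge-length ratio $\mathcal O(n^{\beta}/\epsilon)$, where $\beta\in\Theta(\log(1/\epsilon)/\tau)$ for small $\tau$ and $\epsilon$. The same theorem gives a lower bound of $2^{\Omega(1/(\tau s^2))}$ for spanning ratio $s$, which does not grow with $n$ when $\tau$ is fixed.

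Those drawings may have crossings. For planar drawings with polynomial edge-length ratio, the spanning ratios reported in~\cite{src} are $1+\epsilon$ for bounded-degree trees, $\sqrt2$ for $2$-connected outerplanar graphs, and $2$ for $3$-connected planar graphs. That paper closes with three questions, on which we know of no later progress. Can the bounds in terms of toughness be tightened? Can the value $2$ be lowered, possibly to $1+\epsilon$, at least for maximal planar graphs? Does bounded toughness suffice for a planar graph to have a planar drawing with constant spanning ratio and polynomial edge-length ratio?

We obtain the following answers.
\begin{itemize}
\item First, in Section~\ref{se:proper} we show that the right exponent of $n$ is $\Theta\big(\frac{\log(1/\epsilon)}{\tau\log(1/\tau)}\big)$ for $\tau\le 1/4$ and small $\epsilon$, with leading constant $1/2$. The upper bound gains a factor of order $\log(1/\tau)$ in the exponent, and the lower bound gains a factor of order $\log(1/\epsilon)\log_{1/\tau}n$. We also find the dependence on the spanning ratio $s$ when $s$ is large and $\tau\le 1/(40s^3)$.
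\item Second, in Section~\ref{se:planar} we construct planar drawings with an exponent of the same order, for a class containing all $2$-connected planar graphs and all connected outerplanar graphs. For $3$-connected planar graphs we get spanning ratio $1+\epsilon$ and edge-length ratio $n^{\mathcal O(\log(2/\epsilon))}$.
\item Third, in Section~\ref{se:lower} we show that toughness $1/2$ does not suffice for the last question, whereas any larger toughness does. We also show that the exponent $\mathcal O(\log(2/\epsilon))$ has the optimal order, even for maximal planar graphs.
\end{itemize}

Some of our tools have known origins. The reduction to a spanning tree of maximum degree $d$, the wide gaps between recursively drawn parts, and the packing argument around a vertex come from~\cite{src}. The quantity $d\log n/\log d$ also governs the search for a vertex of a tree by edge queries. There, Ben-Asher and Farchi~\cite{baf} left a gap of order $\log d$, which Emamjomeh-Zadeh, Kempe, and Singhal~\cite{eks} closed; the factor we save for trees has the same combinatorial source. Flattening a leveled drawing is a known way to control edge lengths; see, e.g.,~\cite{ddl}. Our main new tool is a shallow recursive partition of a $2$-connected graph into connected intervals of an $st$-ordering. It is akin to the bond carvings of Seymour and Thomas~\cite{st}, who are concerned with width rather than depth.

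\section{Preliminaries}\label{se:prelim}

Logarithms have base $2$ unless another base is shown. For a graph $F$ and a set $C$, we write $F[C]$ for the subgraph of $F$ induced by $V(F)\cap C$. A \emph{linear forest} is a possibly empty disjoint union of paths, where a path may be a single vertex. A connected graph $G$ is \emph{$\tau$-tough} if $|S|\ge\tau k$ whenever $G-S$ has $k\ge2$ components; its \emph{toughness} is the largest such $\tau$. Trees of maximum degree at most $d$ are $(1/d)$-tough, and a graph with toughness above $1/2$ has no cut vertex. We use two results on spanning trees.

\begin{lemma}[Win~\cite{win}, Barnette~\cite{bar}]\label{le:win}
Every $\tau$-tough graph has a spanning tree of maximum degree at most $\lceil1/\tau\rceil+2$. Every $3$-connected planar graph has a spanning tree of maximum degree at most $3$.
\end{lemma}

Drawings place distinct vertices at distinct points. In a straight-line drawing, $\|uv\|$ is the Euclidean distance between $u$ and $v$, and $\pi(u,v)$ is the length of a shortest path between them. Thus the spanning ratio is $\max_{u\neq v}\pi(u,v)/\|uv\|$. The drawing is \emph{proper} if no vertex lies in the interior of an edge. Its \emph{spread} is the largest distance between two vertices divided by the smallest one, and is an upper bound on the edge-length ratio. Both the spanning ratio and the spread depend continuously on the positions of the vertices. By comparing areas, we have the following \emph{packing bound}: a disk of radius $R$ contains at most $(2R/\delta+1)^2$ points with mutual distances at least $\delta$.

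An \emph{$st$-ordering} of a graph is an ordering $v_1,\dots,v_m$ of its vertices in which $v_1v_m$ is an edge and each of $v_2,\dots,v_{m-1}$ has both an earlier and a later neighbor.

\begin{lemma}[\cite{pt,rt,tt}]\label{le:st}
Let $v_1,\dots,v_m$ be an $st$-ordering of a $2$-connected planar graph $H$, and let $\xi_1<\dots<\xi_m$ be real numbers. Then $H$ has a planar straight-line drawing in which each $v_i$ has $x$-coordinate $\xi_i$.
\end{lemma}

Indeed, the visibility representations of~\cite{rt,tt} yield a planar drawing with $x$-monotone edges and with the vertices in the given left-to-right order. An increasing reparametrization of the $x$-axis moves each $v_i$ to abscissa $\xi_i$. Finally, Pach and T\'oth~\cite{pt} proved that a planar drawing with $x$-monotone edges can be turned into a planar straight-line drawing in which the vertices keep their $x$-coordinates.

\section{Proper Drawings with Optimal Edge-Length Ratio}\label{se:proper}

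This section is about drawings in which crossings are allowed. For a graph $G$ and $s>1$, take the infimum of the edge-length ratios of the proper straight-line drawings of $G$ with spanning ratio at most $s$. Let $L(n,\tau,s)$ be the maximum of this value over all $\tau$-tough $n$-vertex graphs.

\begin{theorem}\label{th:tight}
Let $n\ge1/\tau$. The following hold, with absolute implied constants.
\begin{enumerate}
\item[(a)] If $0<\tau\le1/4$ and $0<\epsilon\le1/64$, then
\[\log_n L(n,\tau,1+\epsilon)\in\Theta\left(\frac{\log(1/\epsilon)}{\tau\log(1/\tau)}\right).\]
Moreover, the left-hand side equals $\big(\frac12+o(1)\big)\frac{\log(1/\epsilon)}{\tau\log(1/\tau)}$ as $\epsilon\to0$, $\tau\to0$, and $\log_{1/\tau}n\to\infty$.
\item[(b)] If $s\ge65/64$ and $0<\tau\le1/(40s^3)$, then $\log_n L(n,\tau,s)\in\Theta\big(\frac{1}{s^2\tau\log(1/\tau)}\big)$.
\end{enumerate}
\end{theorem}

We derive Theorem~\ref{th:tight} from two bounds in terms of degrees, beginning with the upper bound.

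\begin{theorem}\label{th:upper}
Let $G$ be an $n$-vertex graph with a spanning tree of maximum degree at most $d$, where $d\ge3$. Then $G$ has a proper straight-line drawing with spanning ratio below $s$ and spread at most $3n^\alpha$, where
\[\alpha=\frac{(d+2)\log(20/\epsilon)}{2\log d}\ \text{ if } s=1+\epsilon\in(1,2],\qquad \alpha\in\mathcal O\left(\log s+\frac{d}{s^2\log d}\right)\ \text{ if } s\ge16.\]
\end{theorem}

\begin{proof}
Let $p_0$ be the origin and $\rho_0=0$. A \emph{pattern} consists of points $p_1,\dots,p_d$ and radii $\rho_1,\dots,\rho_d$ such that:
\begin{enumerate}
\item[(P1)] $\|p_i\|+\rho_i\le1$ for $1\le i\le d$;
\item[(P2)] $\|p_i\|+\|p_j\|+(3s+1)(\rho_i+\rho_j)<s\|p_i-p_j\|$ for $0\le i<j\le d$; and
\item[(P3)] $\rho_i\ge\max\{i,2\}^{-\alpha}$ for $1\le i\le d$.
\end{enumerate}

{\bf From a pattern to a drawing.} We show by induction that every $n$-vertex tree $T$ of maximum degree at most $d$ can be drawn in a disk of radius $R=n^\alpha$, with spanning ratio below $s$ and with mutual vertex distances at least $1$. The case $n=1$ is trivial. Otherwise, choose a vertex $c$ such that the components $T_1,\dots,T_k$ of $T-c$ have sizes $n/2\ge n_1\ge\dots\ge n_k$. Then $k\le d$ and $n_i\le n/\max\{i,2\}$, so $n_i^\alpha\le R\rho_i$ by~(P3). Draw $T_i$ inductively in the disk with center $Rp_i$ and radius $R\rho_i$, and put $T_0=\{c\}$ at the origin.

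The path from a vertex $u\in T_i$ to $c$ has length at most $2sR\rho_i+R(\|p_i\|+\rho_i)$, where the second term accounts for its last edge. Hence, for $u\in T_i$ and $v\in T_j$ with $0\le i<j$, Property~(P2) gives
\[\pi(u,v)\le R\big(\|p_i\|+\|p_j\|+(2s+1)(\rho_i+\rho_j)\big)<sR\big(\|p_i-p_j\|-\rho_i-\rho_j\big)\le s\|uv\|.\]
These inequalities also give $\|uv\|>R\rho_j\ge1$, which completes the induction.

Draw the spanning tree of $G$ in this way, perturb the vertices slightly so that no three are collinear, and insert the other edges. The result is as required. It remains to find the patterns.

{\bf A pattern for $s=1+\epsilon$.} Let $\lambda=20/\epsilon$, $\rho_i=\lambda^{-\lceil i/2\rceil}$, and $p_i=((-1)^i\lambda\rho_i/2,\,0)$. Property~(P1) is immediate. For~(P2), put $\sigma=\|p_i\|+\|p_j\|$. The left-hand side is at most $(1+14/\lambda)\sigma$. If $p_i$ and $p_j$ lie on the same open half-axis, then their norms differ by a factor of at least $\lambda$; otherwise $\|p_i-p_j\|=\sigma$. In both cases the right-hand side is at least $(1+\epsilon)(1-2/\lambda)\sigma\ge(1+16/\lambda)\sigma$.

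Property~(P3) says that $\lceil i/2\rceil/\log\max\{i,2\}\le f(d)$, where $f(t)=(t+2)/(2\log t)$. The values $f(3),f(4),f(5)$ are at least $3/2$, and $f$ is increasing for $t\ge5$. So~(P3) holds, since its left-hand side is below $3/2$ for $i\le4$ and is at most $f(i)$ for $i\ge5$.

{\bf A pattern for $s\ge16$.} Let $m=\lfloor s/16\rfloor$ and $B=\{(\frac14+\frac a{4m},\frac b{4m}): a,b\in\{0,\dots,m-1\}\}$. Let $p_1,p_2,\dots$ list the points of $B$, then those of $4^{-1}B$, then those of $4^{-2}B$, and so on. If $p_i\in4^{-\ell}B$, we call $\ell=\lfloor(i-1)/m^2\rfloor$ its level and set $\rho_i=4^{-\ell}/(16s)$. Then $\|p_i\|\le0.56\cdot4^{-\ell}$, and~(P1) follows.

For~(P2), let $\ell$ be the smaller of the two levels, where $p_0$ has infinite level. The left-hand side is at most $1.62\cdot4^{-\ell}$, whereas $\|p_i-p_j\|\ge4^{-\ell}/(8m)\ge2\cdot4^{-\ell}/s$. Finally, $\log(1/\rho_i)\le\log(16s)+2i/m^2$ and $i/\log\max\{i,2\}\le2d/\log d$. Thus (P3) holds with $\alpha=\log(16s)+4d/(m^2\log d)$.
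\end{proof}

The lower bound in~\cite[Theorem~8]{src} compares the lengths of the edges at one vertex. We compare instead how far its subtrees reach. This allows the argument to be repeated at every level of a tree.

\begin{theorem}\label{th:lower}
Let $n\ge d\ge4$ and $h=\lfloor\log_dn\rfloor$. There is an $n$-vertex tree of maximum degree at most $d$ such that every straight-line drawing of it with spanning ratio at most $s=1+\epsilon$ has edge-length ratio at least $\mu^h/h$, where
\[\mu=\max\left\{(16\epsilon)^{1-\lfloor d/2\rfloor},\ 2^{\lfloor(d-2)/(10s^2)\rfloor-1}\right\}.\]
\end{theorem}

\begin{proof}
Let $k=d-1$ and let $T$ be the complete $k$-ary tree of height $h$. It has at most $d^h\le n$ vertices. Attach a path to one leaf to get exactly $n$ vertices. Since this creates no shortcut, it suffices to consider a drawing of $T$ with spanning ratio at most $s$.

For a vertex $v$, let $r(v)$ be the largest Euclidean distance from $v$ to a vertex of its subtree. Suppose that $v$ is not a leaf. In the subtree of each child of $v$, choose a vertex farthest from $v$. Name these vertices $u_1,\dots,u_k$ so that the distances $r_i=\|vu_i\|$ satisfy $r(v)=r_1\ge\dots\ge r_k$. For $i\ne j$, the path from $u_i$ to $u_j$ visits $v$, so
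\begin{equation}\label{eq:star}
r_i+r_j\le s\|u_iu_j\|.
\end{equation}
We claim that $r_k\le r(v)/(2\mu)$.

First, two of $u_i,u_{i+1},u_{i+2}$ form an angle of at most $120^\circ$ at $v$. Let $a\ge b$ be their distances from $v$. By~(\ref{eq:star}) and the law of cosines, $(a+b)^2\le s^2((a+b)^2-ab)$. Hence $ab\le(1-s^{-2})(a+b)^2\le8\epsilon a^2$, and so $r_{i+2}\le b\le8\epsilon a\le8\epsilon r_i$. With $q=\lfloor(k-1)/2\rfloor=\lfloor d/2\rfloor-1\ge1$, we get $r_k\le(8\epsilon)^qr_1\le(16\epsilon)^qr_1/2$.

Second, let $N=\lceil9s^2\rceil\le10s^2$. If $r_{i+N}\ge r_i/2$, then by~(\ref{eq:star}) the $N+1$ points $u_i,\dots,u_{i+N}$ have mutual distances at least $r_i/s$. They lie in a disk of radius $r_i$, where the packing bound allows only $(2s+1)^2\le N$ such points. Hence $r_{i+N}<r_i/2$, and $r_k\le2^{-\lfloor(d-2)/(10s^2)\rfloor}r_1$. The claim follows.

The child $c$ of $v$ whose subtree contains $u_k$ satisfies $\|vc\|\le r_k$ and $r(c)\le2r_k$, so both values are at most $r(v)/\mu$. Descending in this way $h$ times from the root $o$, we find an edge of length at most $r(o)/\mu^h$. On the other hand, some edge has length at least $r(o)/h$.
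\end{proof}

Theorem~\ref{th:tight} now follows. For the upper bounds, apply Lemma~\ref{le:win} and Theorem~\ref{th:upper} with $d=\lceil1/\tau\rceil+2$. In~(b), use $\epsilon=1/64$ if $s<16$; if $s\ge16$, note that $d\ge s^3$ implies $\log s\in\mathcal O(d/(s^2\log d))$.

For the lower bounds, apply Theorem~\ref{th:lower} with $d=\lfloor1/\tau\rfloor$, so that the tree is $\tau$-tough. In both cases $\mu\ge4$, hence $\log(\mu^h/h)\ge\frac h2\log\mu\ge\frac14\log_dn\cdot\log\mu$. Further, $\log\mu$ is in $\Omega(d\log(1/\epsilon))$ in~(a) and in $\Omega(d/s^2)$ in~(b). In the limit considered in~(a), we have $h=(1-o(1))\log_{1/\tau}n$ and $\log\mu\ge(\frac12-o(1))\log(1/\epsilon)/\tau$, which matches the value of $\alpha$ in Theorem~\ref{th:upper}.

\section{Planar Drawings with Polynomial Edge-Length Ratio}\label{se:planar}

We now forbid crossings. Call a connected planar graph $G$ \emph{exposed} if $G=G^+-z$ for some $2$-connected planar graph $G^+$ and some vertex $z$. Every $2$-connected planar graph is exposed: join $z$ to both ends of an edge. So is every connected outerplanar graph with at least two vertices: join $z$ to all the vertices.

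\begin{theorem}\label{th:planar}
Let $G$ be an exposed $n$-vertex planar graph with a spanning tree of maximum degree at most $d$, where $d\ge3$. For every $0<\epsilon\le1$, the graph $G$ has a planar straight-line drawing with spanning ratio below $1+\epsilon$ and spread at most $2\,(9/\epsilon)^{12d\lceil\log_dn\rceil}$.
\end{theorem}

We first reduce the theorem to a combinatorial statement. A \emph{cluster} is a nonempty set of vertices that induces a connected subgraph of $G$. A \emph{hierarchy of depth $h$} is a sequence $\mathcal P_0,\dots,\mathcal P_h$ of partitions of $V(G)$ into clusters, where $\mathcal P_0=\{V(G)\}$, the partition $\mathcal P_h$ consists of singletons, and each cluster of $\mathcal P_j$ is the union of at most two clusters of $\mathcal P_{j+1}$. An ordering of $V(G)$ \emph{respects} the hierarchy if all these clusters are intervals of it.

\begin{lemma}\label{le:flat}
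Let $0<\epsilon\le1$. Suppose that a connected graph $G$ has a hierarchy of depth $h$ respected by the restriction to $V(G)$ of an $st$-ordering of a $2$-connected planar supergraph of $G$. Then $G$ has a planar straight-line drawing with spanning ratio below $1+\epsilon$ and spread at most $2(9/\epsilon)^h$.
\end{lemma}

\begin{proof}
Let $\lambda=9/\epsilon$. By induction on $j$, we place each cluster $C\in\mathcal P_{h-j}$ on the $x$-axis, in the given order, within a segment of length $\lambda^j$, so that mutual distances are at least $1$ and $G[C]$ has spanning ratio below $1+\epsilon$. There is nothing to do if $j=0$ or $C\in\mathcal P_{h-j+1}$.

Otherwise, $C$ consists of a cluster $A$ followed by a cluster $B$, each already placed within a segment of length $w=\lambda^{j-1}$. Put these segments side by side, with a gap of length $(\lambda-2)w$. As $G[C]$ is connected, there is an edge $ab$ with $a\in A$ and $b\in B$. For $u\in A$ and $v\in B$ we have $\epsilon\|uv\|\ge(9-2\epsilon)w\ge7w$, hence
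\[\pi(u,v)\le\pi(u,a)+\|ab\|+\pi(b,v)\le2w+(\|uv\|+2w)+2w<(1+\epsilon)\|uv\|.\]
This completes the induction and gives a drawing $\Gamma_0$ of $G$ on the $x$-axis.

By Lemma~\ref{le:st}, applied to the supergraph, $G$ has a planar straight-line drawing with the same $x$-coordinates as $\Gamma_0$. Multiplying its $y$-coordinates by $\eta>0$ keeps it planar. As $\eta\to0$, its spanning ratio and spread converge to those of $\Gamma_0$, so any sufficiently small $\eta$ works.
\end{proof}

From now on we fix $G$, $G^+$, $z$, and a spanning tree $T$ of $G$ of maximum degree at most $d$. An \emph{exit} of a set $C\subseteq V(G)$ is a vertex of $C$ that has a neighbor in $G^+$ outside $C$; this neighbor may be $z$. A \emph{split} of a cluster $C$ is a partition of $C$ into two clusters, each containing an exit of $C$. In a \emph{round}, any number of clusters of the current partition are split, once each. The condition on exits is what makes a planar drawing possible.

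\begin{lemma}\label{le:order}
If $h$ rounds turn $\{V(G)\}$ into singletons, then the resulting hierarchy is respected by the restriction to $V(G)$ of an $st$-ordering of $G^+$.
\end{lemma}

\begin{proof}
Fix a neighbor $t$ of $z$. We perform the splits one at a time and maintain a list, which consists of $\{z\}$ followed by the current clusters. The invariant is that $t$ lies in the last cluster, that every cluster has a neighbor in an earlier member of the list, and that every cluster but the last has a neighbor in a later member. It holds for the initial list $\{z\},V(G)$.

When a cluster $C$ is split, its two parts take its place in the list. They are adjacent to each other, and the other clusters are unaffected, so we only need to choose the order of the two parts.

If $C$ is last, we put the part containing $t$ second. The other part contains an exit of $C$, and thus has a neighbor before $C$. If $C$ is not last, let $A$ be a part with a neighbor before $C$, and let $B$ be the other part. If $B$ has a neighbor after $C$, we use the order $A,B$. Otherwise, $A$ has a neighbor after $C$, while $B$, which contains an exit of $C$, has a neighbor before $C$; we then use the order $B,A$.

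The final list is an $st$-ordering of $G^+$ from $z$ to $t$.
\end{proof}

It remains to reach the singletons in few rounds. We cannot just cut edges of $T$, because one side of such a cut may have no exit. We therefore add other edges of $G$ to $T$, while keeping the degrees under control.

A subgraph $F$ of $G[C]$ is \emph{anchored in $C$} if, for every $W\subseteq C$ with $|W|\le1$, each component of $F-W$ contains an exit of $C$. The empty subgraph is anchored.

\begin{lemma}\label{le:anchor}
Let $C$ be a cluster and let $F$ be anchored in $C$.
\begin{enumerate}
\item[(i)] $G[C]$ is anchored in $C$.
\item[(ii)] For every $C'\subseteq C$, the graph $F[C']$ is anchored in $C'$.
\item[(iii)] For every $u\in C\setminus V(F)$, a subgraph anchored in $C$ and containing $u$ can be obtained from $F$ by adding a path disjoint from $F$ and at most two further edges.
\end{enumerate}
\end{lemma}

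\begin{proof}
(i) A component of $G[C]-W$ without an exit would be a component of $G^+-W$ not containing $z$. This is impossible, as $G^+$ is $2$-connected.

(ii) Let $W\subseteq C'$ with $|W|\le 1$, and let $Q$ be a component of $F[C']-W$. If an edge of $F$ joins $Q$ to a vertex outside $C'$, then $Q$ contains an exit of $C'$. Otherwise, $Q$ is a component of $F-W$. It then contains an exit of $C$, which is also an exit of $C'$.

(iii) If $u$ is an exit of $C$, add it as an isolated vertex. Otherwise, let $Z$ consist of the vertices of $F$ and the exits of $C$. By~(i), $u$ cannot be separated from $Z$ in $G[C]$ by removing at most one other vertex. By the fan version of Menger's theorem, $G[C]$ has a path $Q$ through $u$ with two distinct ends in $Z$ and no internal vertex in $Z$. Then $F\cup Q$ arises from $F$ by adding the path $Q-V(F)$ and at most two edges. If $|W|\le1$, every vertex of $Q-W$ is connected within $Q-W$ to an end of $Q$. This end is an exit or a vertex of $F-W$. Hence $F\cup Q$ is anchored.
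\end{proof}

A \emph{frame} of a cluster $C$ is a subgraph $F$ anchored in $C$ such that $T[C]\cup F$ is connected. A cluster is \emph{good} if it has a frame that is a linear forest. The cluster $V(G)$ is good, with the empty frame. The next lemma is the key step: any two vertices can be separated at constant cost, and the clusters remain good.

\begin{lemma}\label{le:five}
Let $u$ and $v$ be distinct vertices of a good cluster $C$. In at most five rounds, $C$ can be partitioned into good clusters, none of which contains both $u$ and $v$.
\end{lemma}

\begin{proof}
We first prove a claim. \emph{If $F$ is a frame of a cluster $D$, and $a$ and $b$ are distinct vertices of $F$, then $D$ has a split into clusters $A\ni a$ and $B\ni b$ with frames $F[A]$ and $F[B]$.}

A set $W$ with $|W|\le1$ misses $a$ or $b$, and the component of that vertex in $F-W$ contains an exit of $D$. By Menger's theorem, $F$ contains two vertex-disjoint paths leading to exits of $D$, one from $a$ and one from $b$. Initialize $A$ and $B$ to their vertex sets. While $A\cup B\ne D$, the connected graph $T[D]\cup F$ has an edge from an unassigned vertex to one of the two sets; add the vertex to that set. In the end, $T[A]\cup F[A]$ and $T[B]\cup F[B]$ are connected, and both $A$ and $B$ contain exits of $D$. The claim follows by Lemma~\ref{le:anchor}(ii).

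Now take a frame of $C$ that is a linear forest. Applying Lemma~\ref{le:anchor}(iii) at most twice, we extend it to a frame $F$ that contains $u$ and $v$, and that becomes a linear forest when a set $M$ of at most four edges is deleted. In the first round, we use the claim to separate $u$ from $v$. We then spend one round on each edge of $M$: if its ends still lie in a common cluster, we use the claim to separate them. Throughout, each cluster $D$ has the frame $F[D]$. At the end, $F[D]$ contains no edge of $M$, so it is a linear forest.
\end{proof}

\begin{lemma}\label{le:phase}
Let $m\ge d$. In at most $12d$ rounds, a good cluster $C$ with $|C|\le m$ can be partitioned into good clusters of size at most $m/d$.
\end{lemma}

\begin{proof}
We use a standard fact twice. A forest with nonnegative vertex weights of total at most $m$ has a set of at most $d-1$ vertices whose removal leaves components of weight at most $m/d$. To find it, root the forest, and repeatedly select a deepest vertex whose subtree weighs more than $m/d$ and discard that subtree.

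{\bf Cutting the tree.} Choose $X\subseteq C$ with $|X|\le d-1$ such that each component of $T[C]-X$ has at most $m/d$ vertices. In every cluster that contains two vertices of $X$, separate two of them by Lemma~\ref{le:five}, treating all such clusters simultaneously. After at most $d-2$ repetitions, each cluster contains at most one vertex of $X$. With at most $d$ further simultaneous applications of Lemma~\ref{le:five}, we separate each vertex of $X$ from all its neighbors in $T$.

This takes fewer than $10d$ rounds. Each resulting cluster $D$ is good, and each component of $T[D]$ has at most $m/d$ vertices. However, $D$ itself may still be large.

{\bf Cutting the clusters.} We treat all such clusters $D$ simultaneously. Let $F$ be a frame of $D$ that is a linear forest, and extend $F$ to a spanning tree $U$ of $T[D]\cup F$. The maximum degree of $U$ is at most $d+2$. Let $K$ be the smallest subtree of $U$ containing all the exits of $D$; it is nonempty by Lemma~\ref{le:anchor}(i).

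Every end of a path of $F$ is an exit of $D$, since it forms a component of $F$ once its neighbor, if any, is removed. Therefore $F\subseteq K$, and every edge of $U$ outside $K$ belongs to $T$. It follows that each component of $U-E(K)$ has at most $m/d$ vertices. Each such component contains exactly one vertex of $K$, to which we assign the size of the component as its weight. Choose $Y\subseteq V(K)$ with $|Y|\le d-1$ such that each component of $K-Y$ has weight at most $m/d$.

We now delete edges of $K$ from $U$, and take the vertex sets of the remaining subtrees as clusters. Deleting an edge $e$ of $K$ from a current subtree $U'$ is a split. Indeed, from either end of $e$ there is a path in $K-e$ to a leaf of $K$, which is an exit of $D$. If this path stays in $V(U')$, then it ends at an exit of $V(U')$. Otherwise, the vertex from which it first leaves $V(U')$ is such an exit. Further, each cluster $D'$ obtained in this way is good: $F[D']$ is anchored by Lemma~\ref{le:anchor}(ii), and $T[D']\cup F[D']$ contains the tree $U[D']$.

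For at most $d-2$ rounds, in each subtree containing two vertices of $Y$ we delete an edge of the path between two of them; this path lies in $K$. Then each subtree contains at most one vertex of $Y$. In at most $d+2$ further rounds, we delete all the edges of $K$ incident to $Y$. Each final cluster meets $K$ in a single vertex of $Y$ or in a subset of a component of $K-Y$. Its size is the weight of that intersection, hence at most $m/d$. This second part takes at most $2d$ rounds.
\end{proof}

Theorem~\ref{th:planar} follows from these lemmata. Start from the good cluster $V(G)$ and apply Lemma~\ref{le:phase} to all the current clusters with $m=d^j$, for $j=\lceil\log_dn\rceil,\dots,1$. This produces singletons within $12d\lceil\log_dn\rceil$ rounds, and Lemmata~\ref{le:order} and~\ref{le:flat} provide the drawing. Together with Lemma~\ref{le:win}, the theorem gives the following.

\begin{corollary}\label{co:planar}
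Let $0<\epsilon\le1$. An $n$-vertex planar graph $G$ has a planar straight-line drawing with spanning ratio below $1+\epsilon$ and edge-length ratio
\begin{enumerate}
\item[(a)] $n^{\mathcal O(\log(2/\epsilon))}$, if $G$ is $3$-connected or has toughness above $1/2$;
\item[(b)] $n^{\mathcal O(\log(2/\epsilon)/(\tau\log(1/\tau)))}$, if $G$ is $2$-connected or outerplanar, and is $\tau$-tough with $1/n\le\tau\le1/2$.
\end{enumerate}
\end{corollary}

For trees of maximum degree $d$, part~(b) lowers the exponent of~\cite[Theorem~9]{src} by a factor of order $\log d$. By Theorem~\ref{th:lower}, the new exponent has the optimal order for $d\ge4$ and $\epsilon\le1/64$.

\section{Planar Graphs that Require Large Edge-Length Ratio}\label{se:lower}

This section shows that Corollary~\ref{co:planar}(a) is best possible in two respects. We begin with the toughness threshold.

\begin{theorem}\label{th:octa}
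For every $k\ge2$, there is a planar graph with $5k+1$ vertices, maximum degree $8$, and toughness $1/2$ such that every planar straight-line drawing of it with spanning ratio at most $s$ has edge-length ratio at least $2^{\lfloor(k-2)/(164s^2)\rfloor-1}$.
\end{theorem}

\begin{proof}
Take vertices $c_0,\dots,c_k$ and disjoint $4$-cycles $Q_1,\dots,Q_k$, and join every vertex of $Q_i$ to $c_{i-1}$ and $c_i$. The resulting graph $G$ is planar, since its blocks are octahedra. It has a Hamiltonian path, so removing a nonempty set $S$ leaves at most $|S|+1\le2|S|$ components. It also has a cut vertex. Hence its toughness is $1/2$.

Consider a planar straight-line drawing of $G$ with spanning ratio at most $s$. The polygon $Q_i$ separates $c_{i-1}$ from $c_i$. Otherwise, one side of $Q_i$ would be empty in the drawing of the $i$-th octahedron, and a new vertex placed there would give a planar drawing of $K_{3,4}$. The graph $G-V(Q_i)$ has two components, $L_i\ni c_{i-1}$ and $R_i\ni c_i$, so exactly one of them lies inside $Q_i$.

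If $i<k$ and $R_i$ lies inside $Q_i$, then so does $Q_{i+1}$. Thus $Q_i\subseteq L_{i+1}$ lies outside $Q_{i+1}$, and $R_{i+1}$ lies inside $Q_{i+1}$. The indices $i$ with $R_i$ inside $Q_i$ therefore form a suffix of $1,\dots,k$. Reversing the numbering if necessary, we may assume that this suffix is $p,\dots,k$ with $k-p\ge k/2-1$. The polygons $Q_p,\dots,Q_k$ are nested, so their diameters satisfy $D_p\ge\dots\ge D_k$.

For each $j$, choose a vertex $u_j$ of $Q_j$ with $\|u_jc_j\|\ge D_j/2$. For $j<j'$, every path from $u_j$ to $u_{j'}$ visits $c_j$, hence $\|u_ju_{j'}\|\ge D_j/(2s)$. Let $N=\lceil81s^2\rceil\le82s^2$, and suppose that $D_{i+N}\ge D_i/2$ for some $p\le i\le k-N$. Then the $N+1$ points $u_i,\dots,u_{i+N}$ have mutual distances at least $D_i/(4s)$ and lie within distance $D_i$ of $u_i$. This contradicts the packing bound, since $(8s+1)^2\le N$.

Consequently, $D_p/D_k\ge2^{\lfloor(k-2)/(164s^2)\rfloor}$. Some edge of $Q_p$ has length at least $D_p/2$, and every edge of $Q_k$ has length at most $D_k$.
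\end{proof}

Planarity is the only obstacle here. Placing the Hamiltonian path of this graph on a line with unit steps, and perturbing the vertices, gives a proper drawing with spanning ratio below $1+\epsilon$ and edge-length ratio below $5$.

Moreover, no connected planar graph needs more than a single exponential. By~\cite[Lemma~3]{src}, such a graph $G$ has a maximal planar supergraph on the same vertices with a canonical ordering whose prefixes induce connected subgraphs of $G$. A canonical ordering is an $st$-ordering, and removing its vertices one at a time from the end defines a hierarchy of depth $n-1$. Lemma~\ref{le:flat} then gives edge-length ratio at most $2(9/\epsilon)^{n-1}$.

We turn to the dependence on $\epsilon$. The graphs we use are stacked triangulations, of the kind employed by Moon and Moser~\cite{mm} to avoid long paths.

\begin{theorem}\label{th:stacked}
There are a constant $\epsilon_0>0$ and $n$-vertex maximal planar graphs, for infinitely many $n$, with the following property. For $0<\epsilon\le\epsilon_0$, every straight-line drawing with spanning ratio at most $1+\epsilon$, planar or not, has edge-length ratio at least $n^{\log(1/\epsilon)/14}$.
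\end{theorem}

\begin{proof}
Let $A_0$ be a triangle. Obtain the plane graph $A_{j+1}$ from $A_j$ by inserting a vertex in each internal face and joining it to the three corners of the face. Let $G=A_{3t+1}$ with $t\ge1$, so that $n=(3^{3t+1}+5)/2\le81^t$. For $j\le3t$, a \emph{cell of level $j$} is an internal face of $A_j$. Its \emph{inner vertices} are the vertices of $G$ later inserted inside it. These notions refer to the construction, not to a drawing. Any path from an inner vertex of a cell to a vertex that is not inner to it contains a corner of the cell.

Fix a drawing of $G$ with spanning ratio at most $1+\epsilon$. For a cell $\Delta$, let $r(\Delta)$ be the maximum, over its inner vertices, of the Euclidean distance to the nearest corner of $\Delta$. Put $\varphi=90^\circ/351$ and $c=2/(\sin\varphi\,(1-\cos\varphi))$. We claim that every cell $\Delta$ of level $3j<3t$ contains a cell $\Delta'$ of level $3j+3$ with $r(\Delta')\le c\epsilon\,r(\Delta)$.

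Let $\Delta_1,\dots,\Delta_{27}$ be the cells of level $3j+3$ in $\Delta$, and let $S$ be the set of their $16$ corners. Let $u_i$ be an inner vertex of $\Delta_i$ attaining $r(\Delta_i)$. There are $351$ pairs of such vertices, so we can rotate the drawing until each line $u_iu_{i'}$ makes an angle of at least $\varphi$ with the vertical. The vertical lines through the $u_i$ delimit $26$ open strips of finite width. Each $u_i$ is within distance $r(\Delta)$ of one of the three corners of $\Delta$, so at most two strips are wider than $2r(\Delta)$. At least $24$ strips remain, and one of them contains no vertex of $S$.

Let $u_i$ and $u_{i'}$ define this strip, and put $\ell=\|u_iu_{i'}\|\le2r(\Delta)/\sin\varphi$. A shortest path between them contains a vertex $w\in S$. By symmetry, assume that $w$ lies on the same side of the strip as $u_i$. Then the angle $\angle wu_iu_{i'}$ is at least $\varphi$. Projecting onto the line $u_iu_{i'}$ gives $\|wu_{i'}\|\ge\ell-\|u_iw\|\cos\varphi$. Hence
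\[(1+\epsilon)\ell\ge\pi(u_i,w)+\|wu_{i'}\|\ge\ell+(1-\cos\varphi)\,\pi(u_i,w).\]
As $w$ is not inner to $\Delta_i$, we get $r(\Delta_i)\le\pi(u_i,w)\le\epsilon\ell/(1-\cos\varphi)\le c\epsilon\,r(\Delta)$, which proves the claim.

Apply the claim $t$ times, starting from the cell $\Delta_0$ of level $0$. The last cell has a single inner vertex, which is adjacent to its corners. So some edge has length at most $(c\epsilon)^tr(\Delta_0)$. Some edge also has length at least $r(\Delta_0)/n$. The edge-length ratio is thus at least $(81c\epsilon)^{-t}$, which is at least $\epsilon^{-t/2}$ for $\epsilon\le\epsilon_0:=(81c)^{-2}$. Finally, $t\ge(\log n)/7$.
\end{proof}

\section{Open Problems}

Some questions are not settled by our bounds.

First, Theorem~\ref{th:tight} concerns small toughness. What happens when $\tau$ is large? If Chv\'atal's conjecture~\cite{chv} holds, then sufficiently tough graphs are Hamiltonian, and edge-length ratio $n$ suffices for every $\epsilon$. It would also be interesting to determine $L(n,\tau,s)$ for large $s$ and $\tau>1/(40s^3)$.

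Second, the leading constant in the exponent is $1/2$ for proper drawings, while Theorem~\ref{th:planar} only gives $12$ for planar ones. Does planarity force a larger constant for exposed graphs?

Third, Theorem~\ref{th:octa} shows that deeply nested blocks are an obstacle for planar drawings, just as small toughness is. Which classes of planar graphs with cut vertices have planar drawings with constant spanning ratio and polynomial edge-length ratio?

\end{document}
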